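\documentclass{amsproc}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\f}{\varphi}
\newcommand{\G}{{\mathbb G}}
\newcommand{\proj}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\DeclareMathOperator{\loc}{Locus}
\DeclareMathOperator{\cone}{NE}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{statement}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1}\quad\emph{#2}\par\smallskip}

\begin{document}

\title{Extremal rays of Fano blow-ups with low-dimensional center}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chierici and Occhetta determined the cones of curves of the Fano manifolds of dimension at least
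six and pseudoindex at least two which are smooth blow-ups with center of dimension equal to the
pseudoindex, and they identified the only one with no extremal ray of fiber type.
We give a shorter proof of both results, by sorting the extremal rays according to the sign of
the exceptional divisor.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a {\sf Fano manifold}, that is, a complex projective manifold with $-K_X$ ample.
Its {\sf pseudoindex} $i_X$ is the least value of $-K_X\cdot C$ on rational curves $C\subset X$.
The cone of curves $\cone(X)$ is spanned by finitely many extremal rays, each of which can be
contracted, and one may ask how far a single contraction determines the others.

When the given contraction is a smooth blow-up, the answer depends on the dimension of the center.
Bonavero, Campana and Wi\'sniewski settled the case of a point \cite{BCW}, and Andreatta and
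Occhetta that of a center of dimension less than $i_X$ \cite{AOlong}. Blow-ups of curves were
studied by Tsukioka \cite{Ts} and Casagrande \cite{Cas}; for later work on large pseudoindex see
\cite{Nov,Wa}. For centers of dimension exactly $i_X$, Chierici and Occhetta proved the following two
theorems \cite{CO}.

\begin{theorem}\label{main}
Let $X$ be a Fano manifold with $\dim X=n\ge 6$ and $i_X\ge 2$. Suppose that the contraction
$\sigma\colon X\to Y$ of an extremal ray $R_\sigma$ is the blow-up of a manifold $Y$ along a
smooth subvariety $B$ of dimension $i_X$. Then the extremal rays of $\cone(X)$ are given by a row
of the table below. Here $F$ denotes a ray of fiber type, and $D_{n-3}$ a ray whose contraction
is the blow-up of a manifold along a smooth center of codimension three.
\begin{center}
\begin{tabular}{c|c|c|l}
 & $\rho_X$ & $i_X$ & extremal rays\\
\hline\hline
{\rm(a)} & $2$ & & $R_\sigma,\ F$\\
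{\rm(b)} & $2$ & & $R_\sigma,\ D_{n-3}$\\
{\rm(c)} & $3$ & $2,3$ & $R_\sigma,\ F,\ F$\\
{\rm(d)} & $3$ & $2$ & $R_\sigma,\ F,\ D_{n-3}$\\
{\rm(e)} & $4$ & $2$ & $R_\sigma,\ F,\ F,\ F$\\
\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{theorem}\label{grass}
If moreover no extremal ray of $X$ is of fiber type, then $Y$ is the Grassmannian $\G(1,4)$ of
lines in $\proj^4$, and $B$ is a plane of bidegree $(0,1)$: it parametrizes the lines contained in
a plane of $\proj^4$.
\end{theorem}

Our purpose is to give a simpler proof of these theorems. The proof in \cite{CO}, the only earlier
one we know, starts from a dominating family of rational curves. It constructs successive
rationally connected fibrations and horizontal families, studies how these families split, and
then locates their classes in the cone.

We work with the extremal rays from the start. Let $E$ be the exceptional divisor of $\sigma$, and
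call a ray $R$ {\sf positive} if $E\cdot R>0$. There are three main points.
\begin{itemize}
\item Two nonpositive rays of fiber type, or one nonpositive birational ray other than $R_\sigma$
whose locus meets $E$, determine the whole cone (Proposition \ref{nonpos}).
\item The locus of a positive ray $R$ is covered by subvarieties of codimension at most two whose
curves have classes in $R_\sigma+R$ (Lemma \ref{big}).
\item A positive ray is never small (Proposition \ref{nosmall}).
\end{itemize}
These facts leave at most three rays outside case (e), so the shape of the cone needs no
separate analysis. Nor do we need horizontal dominating families, or a description of the case in
which $Y$ is not Fano. The Grassmannian is recognized from two intersection numbers, which
replace the appeal in \cite{CO} to classification results for Fano fivefolds and del Pezzo
manifolds and to a theorem on ample sections.

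Several ideas are borrowed. Starting from a positive ray is the method of \cite{BCW}. Keeping track
of the classes of curves in a divisor is a technique of \cite{AOlong,Cas}, and Lemma \ref{divisor}
is a variant of \cite[Corollary 2.15]{NO}. Bounding fibers by a subvariety of codimension two
comes from \cite[Lemma 5.3]{CO}, where an unsplit dominating family is assumed. The last two steps
of Proposition \ref{nosmall} are related to \cite[Lemma 3.6]{CO} and to the horizontal curves of
\cite{KMM}. The first three steps of Theorem \ref{two} adapt arguments from
\cite[Section 3]{AOlong} and from the proof of \cite[Theorem 6.7]{CO}.
No result proved in \cite{CO} is assumed; its statements are numbered here as in the arXiv version.

Section 2 collects the general facts we use. Sections 3 and 4 establish the three points above.
Section 5 treats the manifolds which have a positive ray of fiber type, and Section 6 the
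remaining ones.

\section{Background material}

In this section $X$ is any Fano manifold of dimension $n$. The {\sf degree} of a curve is its
anticanonical degree. For a closed subset $T\subset X$, we write $\cone(T)$ and $N_1(T)$ for the
convex cone and the subspace of $N_1(X)$ spanned by the curves in $T$. We often use the following
fact without comment: if two closed subsets have dimensions $a$ and $b$ at a point $x$ of a manifold
of dimension less than $a+b$, then they have in common a curve through $x$.

\subsection{Fano-Mori contractions}
We refer to \cite{KM}. A {\sf ray} is always an extremal ray $R$ of $\cone(X)$. Its contraction
$\f_R$ has connected fibers, and $(\f_R)_*$ has kernel $\RR R$ on $N_1(X)$. The {\sf length}
$\ell(R)\ge i_X$ is the least degree of a rational curve with class in $R$. The union $\Exc(R)$ of the
nontrivial fibers is $X$ ({\sf fiber type}), or a prime divisor negative on $R$
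({\sf divisorial}), or a closed set of codimension at least two ({\sf small}).

Three distinct rays are linearly independent. Every prime divisor $D$ is positive on some ray and
nonnegative on the rays of fiber type. If $D\cdot R>0$, then $D$ meets every component of every
nontrivial fiber of $\f_R$. If $D\cdot R\le 0$, then $D$ contains every fiber that it meets.

For a closed subset $T$ put $T^R=\f_R^{-1}(\f_R(T))$. Every curve in $\f_R(T)$ is the image of a
curve in $T$, so
\begin{equation}\label{sat}
\cone(T^R)\subset\cone(T)+\RR R.
\end{equation}
For a ray $R'$ and a class $v\in\cone(X)$, extremality gives
\begin{equation}\label{ext}
(R'+\RR v)\cap\cone(X)=R'+\RR_{\ge0}\,v.
\end{equation}
In particular, $\cone(T)\subset R'$ implies $\cone(T^R)\subset R'+R$.

\begin{proposition}[{\cite[Theorem 0.4]{Io}, \cite[Theorem 1.1]{Wi}}]\label{IW}
Let $\Lambda$ be an irreducible component of $\Exc(R)$. At every point of $\Lambda$, the fiber of
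$\f_R$ has dimension at least $\ell(R)-1+\codim\Lambda$.
\end{proposition}

\begin{theorem}[{\cite[Theorem 5.1]{AOrays}}]\label{AO}
If $R$ is divisorial and all nontrivial fibers of $\f_R$ have dimension $\ell(R)$, then $\f_R$ is
the blow-up of a manifold along a smooth center of codimension $\ell(R)+1$.
\end{theorem}

The next statement is an immediate consequence.

\begin{corollary}\label{low}
Assume that $i_X\ge2$, and let $x\in\Exc(R)$.
\begin{itemize}
\item[\rm(a)] If the fiber of $\f_R$ has dimension one at $x$, then $R$ is of fiber type and $i_X=2$.
\item[\rm(b)] If $R$ is birational and the fiber has dimension at most two at $x$, then $R$ is
divisorial and $i_X=2$. If this holds for every $x$, then $R$ is of type $D_{n-3}$.
\end{itemize}
\end{corollary}

\subsection{Families of rational curves}
We refer to \cite{Ko}. A {\sf family} is an irreducible component $V$ of the space of rational
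curves on $X$. It has dimension at least $n+\deg V-3$, and there are finitely many families of
each degree. We write $V_x$ for the curves of $V$ through $x$. The unions of the curves of $V$, of
those of $V_x$, and of those meeting a set $T$ are denoted by $\loc(V)$, $\loc(V_x)$ and
$\loc(V)_T$. The family is {\sf dominating} if $\loc(V)$ is dense. In that case its general curve
avoids any given closed subset of codimension at least two \cite[II.3.7]{Ko}.

A {\sf limit cycle} of $V$ is a member of its closure in the Chow variety; it is connected and has
rational components. If all limit cycles are reduced and irreducible, then $V$ is proper and is called
{\sf unsplit}. This happens, for instance, if $\deg V<2i_X$. Likewise, $V_x$ is proper if all limit
cycles through $x$ are reduced and irreducible.

\begin{proposition}[{\cite[II.4--5, IV.2.6]{Ko}}]\label{point}
Suppose that $V_x$ is nonempty and proper. Then only finitely many curves of $V_x$ pass through any
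other given point, and $N_1(\loc(V_x))=\RR[V]$. Every component of $\loc(V_x)$ contains $x$ and has
dimension at least $\deg V-1+\codim\loc(V)$.
\end{proposition}

\begin{proposition}[{\cite[Lemma 3.2]{Occ}, \cite[Lemma 5.4]{ACO}}]\label{sweep}
Let $V$ be unsplit, and let $T$ be an irreducible closed set meeting $\loc(V)$, with
$[V]\notin N_1(T)$. Then $\cone(\loc(V)_T)\subset\cone(T)+\RR[V]$, and every component of
$\loc(V)_T$ has dimension at least $\dim T+\deg V-1$.
\end{proposition}

The bound is usually stated for the whole locus, so we recall why it holds for each component.
Every component of the space of curves of $V$ with a marked point on $T$ has dimension at least
$\dim T+\deg V-2$. By Proposition \ref{point}, only finitely many of these marked curves pass through a
given point outside $T$.

\begin{theorem}[{\cite[V.1--2]{Ko}, \cite[Corollary 0.4]{CMS}}]\label{mori}
Every point of $X$ lies on a rational curve of degree at most $n+1$, and any two points are joined
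by a chain of rational curves. If all rational curves through a general point have degree at least
$n+1$, then $X\simeq\proj^n$.
\end{theorem}

A dominating family $W$ of least degree is called {\sf minimal}. No rational curve of smaller
degree passes through a general point $x$. Hence $W_x$ is proper and $\deg W\le n+1$, with equality
only for $\proj^n$.

\begin{lemma}\label{rc}
Let $V^1,\dots,V^k$ be dominating families. Either any two points of $X$ are joined by a chain of
limit cycles of these families, or infinitely many prime divisors are trivial on all the $V^j$.
If $k=1$ and $V^1$ is unsplit, the first alternative implies $\rho_X=1$.
\end{lemma}

\begin{proof}
By \cite[IV.4.16]{Ko} there is a proper morphism $X^0\to Z^0$, defined on a dense open subset
of $X$, whose fibers are equivalence classes for the relation of being joined by such a chain. If $Z^0$
is a point, the first alternative holds. Otherwise the closure of the preimage of any divisor of $Z^0$
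misses a general curve of each $V^j$. For the last assertion see \cite[Corollary 4.4]{ACO}.
\end{proof}

\section{Extremal rays and the exceptional divisor}

The following notation is used in the rest of the paper.

\begin{statement}\label{setup}
{\it Let $\sigma\colon X\to Y$ and $B$ be as in Theorem \ref{main}. Put $i=i_X=\dim B$ and
$l=n-1-i$. The exceptional divisor $E$ is a bundle over $B$ with fibers $F_b\simeq\proj^l$.
A ray $R$ is called positive if $E\cdot R>0$, and nonpositive otherwise.}
\end{statement}

A line in $F_b$ has degree $l$, so $l\ge i$. Together with $n\ge6$, this gives $l\ge3$.
From $-\sigma^*K_Y=-K_X+lE$ we get, for every rational curve $C\subset X$,
\begin{equation}\label{deg}
-K_Y\cdot\sigma_*C=\deg C+l\,E\cdot C\ \ge\
\begin{cases} n-1&\text{if }E\cdot C\ge1,\\ n+2&\text{if }E\cdot C\ge2.\end{cases}
\end{equation}
If $R_\sigma$ is the only ray on which $E$ is negative, then $-\sigma^*K_Y$ is positive on all the
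other rays, and so $Y$ is Fano.

\begin{lemma}\label{onto}
Let $R\ne R_\sigma$ be a ray and $G$ a closed subset of a fiber of $\f_R$. Then $\dim(G\cap E)\le i$.
If equality holds, then $\sigma(G\cap E)=B$ and $\cone(E)\subset R_\sigma+R$.
\end{lemma}

\begin{proof}
The map $G\cap E\to B$ is finite. If it is onto, then $E=(G\cap E)^{R_\sigma}$.
\end{proof}

\begin{lemma}\label{divisor}
Let $D\subset X$ be a prime divisor, and let $\Sigma$ be a sum of rays on which $D$ is nonpositive.
If $\cone(D)\subset\Sigma$, then $i=2$ and $\cone(X)=\Sigma+R$ for a ray $R$ of fiber type with
$D\cdot R>0$.
\end{lemma}

\begin{proof}
Choose a ray $R=\RR_{\ge0}\,r$ with $D\cdot r>0$. Since $r\notin\cone(D)$, every component of a
nontrivial fiber of $\f_R$ meets $D$ in a nonempty finite set, and so is a curve. By Corollary \ref{low},
$i=2$ and $R$ is of fiber type. Hence $X=D^R$, and by \eqref{sat} any other ray is spanned by a class
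$s+tr$ with $s\in\Sigma$. If $t\ge0$, the ray lies in $\Sigma$ by extremality. If $t<0$, then $D$ is
negative on it, so it lies in $\cone(D)\subset\Sigma$.
\end{proof}

\begin{proposition}\label{nonpos}\hfill
\begin{itemize}
\item[\rm(a)] If $R_1\neq R_\sigma$ is a nonpositive birational ray and $\Exc(R_1)$ meets $E$, then
$\cone(X)=R_\sigma+R_1+R$ for a positive ray $R$ of fiber type.
\item[\rm(b)] If there are two nonpositive rays of fiber type, then $X$ is as in case {\rm(e)}.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The divisor $E$ contains a nontrivial fiber of $\f_{R_1}$, which has dimension at least $i$ by
Proposition \ref{IW}. Apply Lemma \ref{onto}, and then Lemma \ref{divisor} with $D=E$.

(b) Let $R_1,R_2$ be the two rays; $E$ is trivial on both. All the fibers of their contractions have
dimension at least $i-1$. Moreover $\f_{R_1}$ is finite on $F_b$, and $\f_{R_2}$ is finite on
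$F_b^{R_1}$. Thus the subset $(F_b^{R_1})^{R_2}$ of $E$ has dimension at least $l+2(i-1)\ge n-1$, and
so equals $E$. The same holds with the two rays exchanged. Therefore
$$\cone(E)\subset(R_\sigma+R_1+\RR R_2)\cap(R_\sigma+R_2+\RR R_1)=R_\sigma+R_1+R_2.$$
By Lemma \ref{divisor}, $i=2$ and there is exactly one more ray, which is of fiber type.

It remains to exclude $\rho_X=3$. A chain of curves with classes in $R_1$ or $R_2$ cannot leave $E$.
Lemma \ref{rc}, applied to dominating families in these rays, gives a prime divisor $H\ne E$ trivial on
both. If $\rho_X=3$, then $H\equiv cE$ with $c>0$. This gives $H\cdot R_\sigma<0$, and so $H=E$, a
contradiction.
\end{proof}

We turn to the positive rays.

\begin{lemma}\label{big}
Let $R$ be a positive ray. Every $x\in\Exc(R)$ lies on an irreducible closed set $S\subset\Exc(R)$
with $\dim S\ge n-2$ and $\cone(S)\subset R_\sigma+R$.
\end{lemma}

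\begin{proof}
Let $\Lambda$ be a component of $\Exc(R)$ through $x$, and consider the closed set
$$I=\{(b,z)\in B\times\Lambda\ :\ z\in F_b^R\}.$$
Its fiber over $z$ is $\sigma(G\cap E)$, where $G$ is the fiber of $\f_R$ through $z$. This set is
nonempty, and has dimension at least $i-2+\codim\Lambda$ by Proposition \ref{IW}. So some component
$I_0$ of $I$, of dimension at least $n+i-2$, maps onto $\Lambda$. Choose $(b,x)\in I_0$, and let
$S\subset F_b^R$ be a component through $x$ of the fiber of $I_0\to B$ over $b$.
\end{proof}

\begin{corollary}\label{meet}
Let $R$ be a positive ray, let $R'\ne R_\sigma,R$ be another ray, and let $x\in\Exc(R)\cap\Exc(R')$.
Then the fiber of $\f_{R'}$ has dimension at most two at $x$. If $R'$ is positive too, then $x\in E$.
\end{corollary}

\begin{proof}
The set $S$ of Lemma \ref{big} contains no curve with class in $R'$; this gives the first claim. If
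$R'$ is positive, let $S'$ be the corresponding set through $x$. Since $2(n-2)>n$, there is a curve
through $x$ in $S\cap S'$. Its class lies in $(R_\sigma+R)\cap(R_\sigma+R')=R_\sigma$.
\end{proof}

\section{Small contractions}

\begin{proposition}\label{nosmall}
No positive ray is small.
\end{proposition}

\begin{proof}
Suppose that $R$ is positive and small. We will find a closed set $M\subset Y$ of codimension two
which no rational curve can leave, contradicting Theorem \ref{mori}.

Let $G$ be a component of a nontrivial fiber of $\f_R$. Then $\dim G\ge i+1$ by Proposition \ref{IW},
while $\dim(G\cap E)\le i$. So both are equalities, and $\Exc(R)$ has pure codimension two. By
Lemma \ref{onto},
$$B\subset\sigma(G),\qquad\cone(E)\subset R_\sigma+R.$$
The first inclusion shows that $\Exc(R)$ meets every $F_b$, necessarily in dimension at least
$l-2\ge1$. It also shows that $N_1(B)=N_1(\sigma(G))=\RR w$, where $w$ spans $\sigma_*R$. The second
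shows that $E$ is negative on no ray but $R_\sigma$, so $Y$ is Fano.

\step{1}{Let $V$ be an unsplit family on $X$ whose locus meets $E$, with $[V]\notin R_\sigma$. Then
$\codim\loc(V)\ge2$, $\deg V=i$ and $E\cdot V>0$.}

Suppose that $\codim\loc(V)\le1$, so that $[V]\notin R$. Then $\loc(V)$ contains a hypersurface of some
$F_b\simeq\proj^l$, and hence a point $x\in F_b\cap\Exc(R)$. By Proposition \ref{sweep} and \eqref{ext},
the set $\loc(V)_{F_b}$ has dimension at least $n-2$ at $x$, and its curves have classes in
$R_\sigma+\RR_{\ge0}[V]$. This cone does not contain $R$. But the fiber of $\f_R$ has dimension
$i+1\ge3$ at $x$, a contradiction.

So $\codim\loc(V)\ge2$, and $\dim\loc(V_x)\ge\deg V+1\ge i+1$ for $x\in E\cap\loc(V)$. On the other
hand, $\loc(V_x)\cap E$ is finite over $B$. Hence $\deg V=i$ and $\loc(V_x)\not\subset E$; the latter
gives $E\cdot V>0$.

\step{2}{The least degree $\delta$ of a rational curve in $Y$ meeting $B$ is $n-1$. The union $M$ of
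the rational curves of degree $n-1$ meeting $B$ is closed, of pure dimension $n-2$, and
$N_1(M)=\RR w$.}

We have $\delta\le n+1$ by Theorem \ref{mori}. Let $W$ be any family of degree $\delta$ on $Y$ whose
locus contains a point $b\in B$. By the choice of $\delta$,
\begin{equation}\label{irr}
\text{every limit cycle of $W$ which meets $B$ is reduced and irreducible.}
\end{equation}
In particular $W_b$ is proper.

Suppose that all curves of $W$ meeting $B$ lie in $B$. Proposition \ref{point} gives $\delta\le i+1<2i$
and $\dim\loc(W)\ge n-i>i$. So the general curves of $W$ miss $B$, and they lift to curves of a family
$V$ on $X$ of degree $\delta$ with $E\cdot V=0$. This family is unsplit, so $\sigma(\loc(V))$ is closed
and contains $b$. This contradicts Step 1.

Thus some rational curve of degree $\delta$ meets $B$ without lying in it. Let $V$ be a family
containing the strict transform of any such curve; then $E\cdot V=1$ by \eqref{deg}. We claim that $V$
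is unsplit. Let $C_1+\dots+C_k$ be a limit cycle, with $E\cdot C_1>0$. The curve $\sigma(C_1)$ meets
$B$, so it has degree at least $\delta$, and the other $C_j$ must be contracted by $\sigma$. If $k>1$,
this forces $E\cdot C_1\ge2$, which \eqref{deg} excludes. This proves the claim.

Step 1 now gives $\delta=i+l=n-1$. There are finitely many such families $V$, so it also gives
$\dim M\le n-2$. The set $M$ is closed by \eqref{irr}, and it is the union of the sets $\loc(W_b)$,
for all $W$ and $b$ as above. By Proposition \ref{point}, each $W$ is dominating and each $\loc(W_b)$
has pure dimension $n-2$. Hence $\loc(W_b)$ and $\sigma(G)$ have in common a curve through $b$, and
$[W]\in\RR w$. Every component of $M$ is a component of some $\loc(W_b)$, so $N_1(M)=\RR w$.

\step{3}{Every point $y\notin M$ lies on a prime divisor of $Y$ disjoint from $B$.}

Fix a family $W$ as above, and let $Q\subset Y\times Y$ be the closure of the set of pairs of points
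lying on a common curve of $W$. It is irreducible and contains the diagonal. By \eqref{irr}, $W_z$ is
proper for general $z\in Y$, so $\dim Q\ge 2n-2$. Every pair in $Q$ lies on a limit cycle of $W$, so
\eqref{irr} also shows that $Q$ is disjoint from $(Y\setminus M)\times B$.

In particular $\{y\}\times Y\not\subset Q$, and we can choose $y'\notin M$ with $(y,y')\notin Q$. Since
$M$ has codimension two, there is a complete irreducible curve $\Gamma\subset Y\setminus M$ through
$y$ and $y'$. Let $Q'$ be a component of $Q\cap(\Gamma\times Y)$ containing the diagonal of $\Gamma$;
then $\dim Q'\ge n-1$. Its second projection $\Theta$ contains $\Gamma$ and is disjoint from $B$.
If $\dim\Theta\le n-2$, then $Q'=\Gamma\times\Theta$ contains $(y,y')$, which is false. So $\Theta$ is
the required divisor.

\step{4}{Conclusion.}

A prime divisor disjoint from $B$ is trivial on $w$, so it contains every curve with class in $\RR w$
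that it meets. It is therefore disjoint from $M$, and then also from every curve with class in $\RR w$
which meets $M$. By Step 3, all such curves lie in $M$.

By Theorem \ref{mori}, some rational curve meets $M$ and is not contained in it. Choose one of least
degree, let $T$ be a family containing it, and let $p$ be one of its points on $M$. We have just seen
that $[T]\notin\RR w$, so no limit cycle of $T$ lies in $M$. A limit cycle through $p$ thus has a
component which meets $M$ without lying in it. By the minimality of the degree, $T_p$ is proper.

The set $\loc(T_p)\cap M$ contains no curve, so Proposition \ref{point} gives
$$\deg T-1+\codim\loc(T)\le\dim\loc(T_p)\le2.$$
Thus $\deg T\le3<\delta$, and no limit cycle of $T$ meets $B$. Lifting the curves to $X$, we see that
$\deg T\ge2$, whence $\codim\loc(T)\le1$. So $\overline{\loc(T)}$ is a prime divisor which is disjoint
from $B$ and meets $M$, a contradiction.
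\end{proof}

\section{Manifolds with a positive ray of fiber type}

\begin{theorem}\label{fibertype}
If $X$ has a positive ray $R$ of fiber type, then it is as in one of the cases {\rm(a), (c), (d), (e)}.
\end{theorem}

\begin{proof}
Let $R'\ne R_\sigma,R$ be a ray. Since $\Exc(R)=X$, Corollary \ref{meet} shows that all fibers of
$\f_{R'}$ have dimension at most two. So either $R'$ is of fiber type and $i\le3$, or it is of type
$D_{n-3}$ and $i=2$. Moreover $R'$ is nonpositive: otherwise the same corollary would give
$\Exc(R')=E$, and then $E\cdot R'<0$. If there are at most three rays, we are in case (a), (c) or (d).

Assume that there are two rays $R',R''$ besides $R_\sigma$ and $R$. By Proposition \ref{nonpos}(b), it
is enough to show that both are of fiber type. Suppose that $R'$ has an exceptional divisor $D'$.

By Proposition \ref{nonpos}(a), $D'\cap E=\emptyset$. All fibers of $\f_R$ meet $E$, so $D'$ contains
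none of them. Hence $D'$ is trivial on $N_1(E)$ and positive on $R$. Since $X=E^R$, we have
$N_1(X)=N_1(E)+\RR R$, so these two properties determine the class of $D'$ up to a positive factor.

If $R''$ is divisorial, its exceptional divisor has the same two properties, and so $D'\cdot R''<0$.
If $R''$ is of fiber type, then $R''\subset\cone(E)$, and so $D'\cdot R''=0$. In both cases
$$D'\cdot R''\le0\qquad\text{and}\qquad R''\subset\cone(D').$$

Apply Lemma \ref{big} to $R$ at a point of $D'$. The map $\f_{R'}$ is finite on the resulting set $S$,
and $\dim(S\cap D')\ge n-3=\dim\f_{R'}(D')$. Therefore $D'\subset S^{R'}$. By \eqref{sat}, $R''$ is
spanned by a class $s+tr'$, where $s\in R_\sigma+R$ and $r'$ spans $R'$. Extremality forces $t<0$. As
$D'\cdot s\ge0$ and $D'\cdot r'<0$, we get $D'\cdot R''>0$, a contradiction.
\end{proof}

\section{Manifolds without a positive ray of fiber type}

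By Proposition \ref{nosmall}, the remaining situation is the following.

\begin{statement}\label{setup2}
{\it In the notation of \ref{setup}, every positive ray is divisorial. We fix a positive ray $R$, with
contraction $\f\colon X\to Z$ and exceptional divisor $D\ne E$.}
\end{statement}

The fibers of $\f$ have dimension at least $i$ at every point of $D$. Hence $\dim\f(D)\le l$, and
through every point of $D\cap E$ there is a curve in $E$ with class in $R$. By Proposition
\ref{nonpos}(a), the locus of a nonpositive birational ray other than $R_\sigma$ is disjoint from $E$.
In particular $E$ is negative on no ray but $R_\sigma$, and $Y$ is Fano.

\begin{lemma}\label{trivial}
If $D\cdot R_\sigma>0$, then $E\cdot R'=D\cdot R'=0$ for every ray $R'\ne R_\sigma,R$.
\end{lemma}

\begin{proof}
The assumption gives $B\subset\sigma(D)$. If $R'$ were positive, the divisors $\sigma(\Exc(R'))$ and
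$\sigma(D)$ would meet, hence meet in dimension at least $n-2>\dim B$. Then $\Exc(R')$ and $D$ would meet
outside $E$, contrary to Corollary \ref{meet}. So $E\cdot R'=0$.

Let $R'$ be birational, so that $\Exc(R')\cap E=\emptyset$. If $\Exc(R')$ meets $D$, it is a divisor
by Corollaries \ref{meet} and \ref{low}. This divisor is trivial on $R\subset\cone(E)$, so it contains a
nontrivial fiber of $\f$. It then meets $E$, a contradiction. Hence $\Exc(R')\cap D=\emptyset$ and
$D\cdot R'=0$.

Let $R'$ be of fiber type, and suppose that $D\cdot R'>0$. Choose $x\in E\setminus D$ at which
$E\to\f_{R'}(E)$ is flat. The fiber of $\f_{R'}$ through $x$ lies in $E$ and meets $D$, so it meets a
curve $\gamma\subset E$ with class in $R$. By flatness, $\gamma^{R'}\subset E$ has dimension at least
two at $x$. The fiber of $\sigma$ through $x$ also meets $D$, so it meets a nontrivial fiber $G$ of
$\f$. The set $(G\cap E)^{R_\sigma}$ has dimension at least $(i-1)+l=\dim E-1$ at $x$. Since $E$ is
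smooth, these two sets have in common a curve through $x$. Its class lies in
$(R+R')\cap(R+R_\sigma)=R$, so $x\in D$, a contradiction.
\end{proof}

\begin{proposition}\label{three}
In the situation of \ref{setup2}, either $\rho_X=2$ or $X$ is as in case {\rm(d)}.
\end{proposition}

\begin{proof}
Assume that $\rho_X\ge3$. We first show that $i=2$ and $\cone(X)=R_\sigma+R+R'$ with $R'$ of fiber type.

Suppose that $D\cdot R_\sigma=0$. Then $D$ contains some $F_b$. Since $\f$ is finite on $F_b$ and
$\dim\f(D)\le l$, we have $D=F_b^R$. Thus $\cone(D)\subset R_\sigma+R$, and Lemma \ref{divisor} applies.

Suppose that $D\cdot R_\sigma>0$. The pullback $L$ of the divisor $\sigma(D)$ is a combination of $D$
and $E$. By Lemma \ref{trivial} it is trivial on all rays except $R$, so $L\cdot R>0$. It follows that
$\sigma_*R$ is an extremal ray of $\cone(Y)$; let $\psi\colon Y\to Y'$ be its contraction.
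By Lemma \ref{big}, $\dim\psi(\sigma(D))\le1$. The divisor $\sigma(D)$ is thus contained in the
exceptional locus of $\psi$ and positive on its ray. So $\psi$ is of fiber type, and
$Y'=\psi(\sigma(D))$. Hence $Y'$ is a curve and $\rho_X=3$. The rays other than $R_\sigma$ and $R$ lie on
the line $E^\perp\cap L^\perp$, so there is just one, $R'$. The map $\psi\circ\sigma$ is finite on the
fibers of $\f_{R'}$, and Corollary \ref{low}(a) applies.

In both cases $R'$ is nonpositive by \ref{setup2}, so $R'\subset\cone(E)$. By Lemma \ref{onto}, every
fiber of $\f$ then meets $E$ in dimension at most one, and so has dimension at most two. Thus $R$ is of
type $D_{n-3}$.
\end{proof}

\begin{remark}
Case (d) does occur in the situation of \ref{setup2}. Let $Y$ be the blow-up of $\proj^n$ at a point
$p$, and let $B$ be the strict transform of a plane through $p$. Denote by $H$ and $D$ the pullbacks
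to $X$ of a hyperplane and of the exceptional divisor over $p$. The nef cone is spanned by $H$, $H-D$
and $H-D-E$, and
$$-K_X=2H+2(H-D)+(n-3)(H-D-E).$$
So $X$ is Fano of pseudoindex two. Its only positive ray has exceptional divisor $D$.

The lines through $p$ give an unsplit dominating family on which $E$ is trivial. A dominating family
$W$ with $E\cdot W>0$ satisfies $H\cdot W\ge(H-D)\cdot W\ge1$, so $\deg W\ge4$. It cannot be unsplit,
since Proposition \ref{sweep} would then give $X=\loc(W)_{F_b}$ and $\rho_X=2$. This manifold is
therefore an exception to the reduction to $E\cdot W>0$ made in Proposition 5.6 of the arXiv version of
\cite{CO}. We have not checked the corresponding passage of the journal version.
\end{remark}

\begin{theorem}\label{two}
In the situation of \ref{setup2}, assume that $\rho_X=2$. Then $R$ is of type $D_{n-3}$,
$Y\simeq\G(1,4)$, and $B$ is a plane of bidegree $(0,1)$.
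\end{theorem}

\begin{proof}
Let $x\in X$ be a general point and put $y=\sigma(x)$.

\step{1}{Every rational curve through $x$ has degree at least $2i$.}

Otherwise $X$ has an unsplit dominating family $V$. By Lemma \ref{rc}, some prime divisor other than
$D$ and $E$ is trivial on $V$. This divisor is nonnegative on both rays, so $[V]$ lies on one of them.
That is impossible, as both are birational.

\step{2}{We have $i=2$, the ray $R$ is of type $D_{n-3}$, and a minimal dominating family $W$ on $Y$
has degree $n-1$.}

Since $\rho_Y=1$, Lemma \ref{rc} shows that any two points of $Y$ are joined by a chain of limit cycles
of $W$. Some component of such a cycle meets $B$ without lying in it, so $\deg W\ge n-1$ by \eqref{deg}.

If $Y$ were $\proj^n$, then $B$ would contain its secant lines by \eqref{deg}. It would be a linear
space, and the projection from $B$ would give a ray of fiber type. Hence $\deg W\le n$.

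No curve of $W_y$ meets $B$, because its strict transform would have degree at most $n-l=i+1<2i$.
So a component of $\loc(W_y)$ lifts to a subvariety $P\subset X\setminus E$ through $x$, with
$\dim P\ge\deg W-1$. The map $\f$ is finite on $P$, and $P$ meets $D$ because $\sigma(D)$ is ample. Thus
$$n-3\le\deg W-2\le\dim P-1\le\dim(P\cap D)\le\dim\f(D)\le n-1-i.$$
We conclude that $i=2$, $\deg W=n-1$, $\dim P=n-2$ and $\dim\f(D)=n-3$.

Let $z\in D$ be general. Among the rational curves through $z$ with class in $R$ choose one of least
degree, and let $V$ be a family containing it. Then $V_z$ is proper and $\dim\loc(V_z)\le2$. By
Proposition \ref{point}, $\deg V=2$, so $V$ is unsplit, and $\loc(V)=D$. Proposition \ref{sweep} now
gives $D=\loc(V)_P$. Every nontrivial fiber $G$ of $\f$ is therefore the union of the sets
$\loc(V_p)$, for $p$ in the finite set $G\cap P$. Each of these sets meets $P$ in finitely many points, so
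it has dimension at most two. By Corollary \ref{low}, $\f$ is the blow-up of a manifold $Z$ along a smooth
center $A$ of codimension three.

\step{3}{We have $Z\simeq\proj^n$ and $E\sim H-D$, where $H$ is the pullback of a hyperplane.}

Let $V$ be any family with $V_x$ nonempty and proper. By Step 1, $\loc(V_x)$ has dimension at least
three, so it has a curve in common with $P$. Hence $E\cdot V=0$. Projecting to $Y$, we get
$\deg V\ge\deg W=n-1$. This applies to the rational curves of least degree through $x$. So all rational
curves through $x$ have degree at least $n-1$, and $E$ is trivial on those of degree $n-1$.

The manifold $Z$ is uniruled of Picard number one, hence Fano. The general curves of a minimal
dominating family on $Z$ miss $A$. They lift to curves of a dominating family $T$ on $X$ of the same degree, with
$D\cdot T=0$. Since $\f(E)$ is ample, $E\cdot T>0$, and so $T_x$ is not proper. Thus $T$ has a limit cycle
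$C+C'$, where $C$ is a rational curve through $x$ and $C'\ne0$ is effective. Then
$$n+1\ge\deg T=\deg C+\deg C'\ge(n-1)+2.$$
By Theorem \ref{mori}, $Z\simeq\proj^n$ and $T$ comes from the lines. Moreover $\deg C=n-1$, so
$E\cdot C=0$.

From $0<H\cdot C\le H\cdot T=1$ and $-K_X=(n+1)H-2D$ we get $H\cdot C=D\cdot C=1$. Therefore
$E\sim m(H-D)$ for an integer $m$, which is positive because $E\cdot R>0$. A line $e\subset F_b$ has
$E\cdot e=-1$, so $m=1$.

\step{4}{We have $n=6$, and $A$ is the Segre threefold $\proj^1\times\proj^2$ in a hyperplane of
$\proj^6$.}

By Step 3, $A$ lies in a hyperplane $\Pi$, and $E$ is the blow-up of $\Pi$ along $A$. Evaluating
$-K_X=(n-1)H+2E$ on $e$, which has degree $n-3$, we find $H\cdot e=1$. The divisor $h=H+E\sim 2H-D$ is
thus trivial on $R_\sigma$ and positive on $R$, so it is the pullback of an ample divisor on $Y$. As
$E$ is a $\proj^{n-3}$-bundle over the surface $B$,
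$$h^2\cdot H^{n-3}\cdot E>0,\qquad h^3\cdot H^{n-4}\cdot E=0.$$
We compute these numbers on the strict transform of a general $\proj^3\subset\Pi$. It is the blow-up of
$\proj^3$ along the smooth connected curve $A\cap\proj^3$, say of projective degree $k$ and genus $g$.
On this threefold $H^3=1$, $H^2D=0$, $HD^2=-k$ and $D^3=-(4k+2g-2)$. The two conditions become
$$4-k>0,\qquad 6-2k+2g=0.$$
So $k=3$ and $g=0$, and the curve is a twisted cubic. Hence $A\subset\Pi$ is smooth and nondegenerate,
of codimension two and degree three. By the classical theorem of del Pezzo and Bertini \cite{EH}, such a
variety is $\proj^1\times\proj^2\subset\proj^5$ or a linear section of it. Since $\dim A=n-3\ge3$, the
claim follows.

\step{5}{Conclusion.}

It remains to recognize a classical map of Semple (for modern work on such maps see \cite{FH}). Choose
coordinates $(t,N)$ on $\proj^6$, with $N$ a $2\times3$ matrix, so that
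$A=\{t=0,\ \operatorname{rk}N\le1\}$. The $2\times2$ minors of the matrix $(\,tI_2\mid N\,)$ are quadrics
which generate the ideal sheaf of $A$. The row space of this matrix therefore defines a morphism
$X\to\G(1,4)$, under which the Pl\"ucker class pulls back to $2H-D\sim h$.

This morphism is an open embedding on $\{t\ne0\}$, so it is birational, and it contracts exactly the
curves in $R_\sigma$. Hence it is $\sigma$, and $Y\simeq\G(1,4)$. Finally, $B=\sigma(E)$ consists of the
row spaces of the rank two matrices $(\,0\mid N\,)$, that is, of the lines in a plane of $\proj^4$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{grass}]
If some positive ray is of fiber type, Theorem \ref{fibertype} applies. Otherwise we are in the
situation of \ref{setup2}. Then either $X$ is as in case (d), by Proposition \ref{three}, or
$\rho_X=2$. In the latter case Theorem \ref{two} shows that $X$ is as in case (b) and identifies $(Y,B)$.
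This is the only case with no ray of fiber type.
\end{proof}

\end{document}
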